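\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\bS{\mathbb S}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\cZ{\mathcal Z}
\def\II{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Bounded Signature and Linear Pencils]
{Non-commutative Varieties with Curvature of Bounded Signature are Determinantal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dym, Helton and McCullough bounded the degree of a non-commutative polynomial in terms of the signature $C_\pm$ of the curvature of its zero set. We classify the regular non-commutative varieties of bounded signature, assuming only that the defining function $f$ is of class $C^2$.

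If $C_+$ is finite, then $\{\det f=0\}$ is the singular set of an essentially unique self-adjoint linear pencil of Fredholm operators. It is therefore real analytic, and it continues to the matrix convex hull of the domain of $f$. The numbers $C_\pm$ are read off from the inertia of the pencil. The pencil is finite dimensional exactly when $C_-$ is finite as well. This is automatic when $f$ is defined everywhere. For scalar $f$ the zero set in $n\times n$ matrices is then algebraic, of degree at most
$$(2C_++2)\,n.$$
In particular, an everywhere defined variety of positive curvature is a quadric. A version in terms of ordinary principal curvatures needs no regularity hypothesis. The case of graphs extends the non-commutative Kraus theorem to every finite signature.
\end{abstract}

\maketitle

\section{Introduction}

The signs of the principal curvatures of a hypersurface $\{f=0\}$ in $\RR^g$ say nothing about its analytic or algebraic nature. Every small $C^2$ perturbation of a sphere, for instance, is positively curved.

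When $f$ is a function of $g$ non-commuting variables, the equation $\det f(X)=0$ defines, for each $n$, a hypersurface in the space of $g$-tuples of symmetric $n\times n$ matrices. It has on the order of $n^2$ principal curvatures. Dym, Helton and McCullough \cite{DHM11} studied the case of a polynomial $p$, where only $O(n)$ of them are nonzero. They introduced normalized counts $C_+$ and $C_-$ of the negatively and positively curved directions and proved, under an irreducibility hypothesis, that
$$\deg p\le 2C_\pm+2 .$$

In this paper we determine which varieties have bounded signature when $f$ is an arbitrary non-commutative function of class $C^2$. A bound on one of the two numbers $C_\pm$ forces the zero set to be real analytic. A bound on both forces it to be algebraic, and so does a bound on one if $f$ is defined everywhere. In each case the zero set is that of a linear pencil, which we construct from the tangent planes. Thus algebraicity, which is the starting point of \cite{DHM11}, is a consequence of the curvature condition.

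The definitions are in Subsections \ref{sub:functions}, \ref{sub:defs} and \ref{sub:signature}, and earlier work is discussed in Subsection \ref{sub:previous}. The results are stated in Subsections \ref{sub:resI}, \ref{sub:resII} and \ref{sub:resIII}.

\subsection{NC Functions}\label{sub:functions}
Let $\bS_n^g$ be the space of $g$-tuples of real symmetric $n\times n$ matrices. Direct sums, transposes and products with a single matrix are applied to each member of a tuple, and $X^{(s)}$ is the direct sum of $s$ copies of $X$. If $E$ is a vector space, a matrix $R\in\RR^{m\times n}$ acts from $E\otimes\RR^n$ to $E\otimes\RR^m$ as $I\otimes R$, and we write $R$ for this map too. The {\bf components} of $\zeta\in E\otimes \RR^n$ are the vectors $\xi^T\zeta\in E$ with $\xi\in\RR^n$.

An {\bf nc open set} is a nonempty union $\Omega=\bigcup_n\Omega_n$ of open sets $\Omega_n\subseteq\bS_n^g$ that is closed under direct sums and orthogonal conjugation. It need not be connected, and some $\Omega_n$ may be empty. A {\bf symmetric nc function} of size $\ell$ on $\Omega$ assigns to each $X\in\Omega_n$ a symmetric operator $f(X)$ on $\RR^\ell\otimes\RR^n$ so that
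$$f(X\oplus Y)=f(X)\oplus f(Y),\qquad f(UXU^T)=Uf(X)U^T\quad(U\text{ orthogonal}).$$
We call $f$ {\bf scalar} if $\ell=1$, and {\bf everywhere defined} if $\Omega_n=\bS_n^g$ for all $n$.

\subsubsection{Derivatives}
\emph{Throughout, $f$ is a symmetric nc function of size $\ell$ whose restriction to each $\Omega_n$ is of class $C^2$.} No uniformity in $n$ is assumed. The first two derivatives of $t\mapsto f(X+tH)$ at $0$ are written $f'(X)[H]$ and $f''(X)[H]$. Examples include symmetric matrices of nc polynomials and everything built from them with the $C^\infty$ functional calculus.

\subsubsection{Linear pencils}
A {\bf pencil} on a real Hilbert space $\cH$ is an expression $L=A_0+\sum_{j=1}^gA_jx_j$ with bounded self-adjoint coefficients. We put
$$A(H)=\sum_{j=1}^gA_j\otimes H_j,\qquad L(X)=A_0\otimes I+A(X),$$
where the $H_j$ may be rectangular. For a symmetric form or operator, the {\bf indices} $\mu_+$ and $\mu_-$ are the suprema of the dimensions of the subspaces on which it is positive, respectively negative, definite.

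We write $B\succ0$ if $B\succeq\varepsilon I$ for some $\varepsilon>0$. A self-adjoint operator $B$ is {\bf essentially positive} if $B+F\succ0$ for some self-adjoint $F$ of finite rank. Such a $B$ is Fredholm and has $\mu_-(B)<\infty$. The set
$$\cE_L=\{X: L(X)\text{ is essentially positive}\}$$
is open and {\bf matrix convex}, that is, closed under direct sums and under compressions $X\mapsto V^TXV$ by isometries. The set of $X\in\cE_L$ with $\ker L(X)\ne0$ is real analytic, since locally it is the zero set of the determinant of a finite Schur complement. If $\dim\cH<\infty$, then $\cE_L$ contains every tuple.

\subsection{Previous results}\label{sub:previous}
The point of departure is the following theorem. It builds on the bound of \cite{DHM07} for the degree of a polynomial in terms of the signature of its Hessian.

\begin{theorem}[\cite{DHM11}]\label{thm:DHM}
Let $p$ be a symmetric nc polynomial and let $\cS$ be a set of pairs $(X,v)$ with $p(X)v=0$ that is closed under direct sums and contains a pair of size one. If no nonzero polynomial $q$ of lower degree satisfies $q(X)v=0$ on $\cS$, then $\deg p\le 2C_\pm(\cS)+2$.
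\end{theorem}

Later work follows two lines. The first concerns sets defined by polynomials. Helton and McCullough \cite{HM12} proved that the bounded convex ones are given by linear matrix inequalities. The correspondence between components of $\{\det p=0\}$ and indecomposable pencils was developed in \cite{HKV22} and applied to convexity in \cite{HKMV21}. In all of this the defining function is algebraic from the outset.

The second line concerns matrix convex functions, that is, graphs of signature zero. Kraus \cite{Kra36} proved that in one variable they are analytic. In several variables, the rational ones have a butterfly realization \cite{HMV06} and the real entire ones are quadratic \cite{HPTV16}. Pascoe and Tully-Doyle \cite{PT19} proved analyticity and the butterfly realization in general, and Pascoe \cite{Pas26} extended locally convex functions to the matrix convex hull. In one variable, kernels with finitely many negative squares are treated in \cite{KL77,AR99}. We know of no earlier analyticity or algebraicity theorem for zero sets of general nc functions, or for nonzero signature in several non-commuting variables.

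Our proofs use several known ideas. The pencil is a non-commutative version of the pair of Loewner matrices of Mayo and Antoulas \cite{MA07}, built from the difference operators of \cite{KVV14}. That a normal to a matrix convex set encodes a pencil goes back to Effros and Winkler \cite{EW97}; see also \cite{HM12,Kri19}. Direct sums are used to represent finitely many vectors at one point, as in \cite{CHSY03,DHM11,PT19}, and completing a Gram form to get a realization is as in \cite{PT19}.

\subsection{Some Basic Definitions}\label{sub:defs}

\subsubsection{Varieties and their curvature}
The {\bf variety} $\cV(f)$ and the {\bf locus} $\cZ(f)$ have the levels
\begin{align*}
\cV_n(f)&=\{(X,v)\in\Omega_n\times(\RR^\ell\otimes\RR^n): f(X)v=0\},\\
\cZ_n(f)&=\{X\in\Omega_n:\det f(X)=0\}.
\end{align*}
A pair $(H,w)$ is {\bf tangent} at $(X,v)\in\cV(f)$ if $f'(X)[H]v+f(X)w=0$. On tangent pairs the {\bf second fundamental form} is
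$$\II(H,w)=-\ip{f''(X)[H]v}{v}-2\ip{f'(X)[H]v}{w}.$$
Differentiating $f(X(t))v(t)=0$ twice shows that along any $C^2$ curve in $\cV_n(f)$,
\begin{equation}\label{eq:accel}
\II(\dot X,\dot v)=\ip{f'(X)[\ddot X]v}{v}.
\end{equation}
Following \cite{DHM11}, the {\bf clamped tangent plane} consists of those $H$ for which $(H,0)$ is tangent. The variety has {\bf positive curvature} at $(X,v)$ if $\II(H,0)\ge0$ on this plane.

\subsubsection{Smooth points and regularity}
A point $(X,v)\in\cV_n(f)$ is {\bf smooth} if the map $(H,w)\mapsto f'(X)[H]v+f(X)w$ is onto. The full rank points of \cite{DHM11} are smooth. Near a smooth point, $\cV_n(f)$ is a $C^2$ manifold and every tangent pair is the velocity of a curve in it.

The variety is {\bf regular} if for each $(X,v)\in\cV(f)$ there is $(X',v')\in\cV(f)$ such that $(X\oplus X',v\oplus v')$ is smooth. This is a nonsingularity condition, not an irreducibility condition. It always holds locally: if $(X,v)$ is a smooth point, then the variety is regular over some nc open set containing $X$ (Lemma \ref{lem:smooth}).

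\subsection{Results I: Positive curvature}\label{sub:resI}
We begin with the simplest consequence of the main theorem.

\begin{cor}\label{cor:positive}
Let $f$ be scalar, with $\cV(f)$ regular and $\cZ(f)\neq\emptyset$. Suppose that $\cV(f)$ has positive curvature at each smooth point. Then there is a real analytic, matrix concave function
$$r(x)=\alpha(x)-\beta(x)^TM(x)^{-1}\beta(x)$$
such that $\ker f(X)=\ker r(X)$ for all $X\in\Omega$. Here $\alpha$ and $\beta$ are affine, and $M$ is a pencil with $M\succ0$ on the matrix convex hull of $\Omega$.

If $f$ is everywhere defined, then $r$ is a concave polynomial of degree at most two, and $f(X)$ and $r(X)$ have the same inertia for all $X$.
\end{cor}

\subsection{The Signature of the Variety}\label{sub:signature}
Let $c_\pm(X,v)$ be the indices $\mu_\pm$ of the form $H\mapsto\ip{f''(X)[H]v}{v}$ on the clamped tangent plane. The {\bf signature of the curvature} is
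$$C_\pm(f)=\sup\Big\{\frac{c_\pm(X,v)}{n}: n\ge1,\ (X,v)\in\cV_n(f)\text{ smooth}\Big\}\in[0,\infty].$$
This is the invariant of \cite{DHM11} for the set of smooth points; the limit used there is shown there to equal the supremum. Note that $c_+$ counts the directions in which $\II$ is \emph{negative}, so positive curvature means $C_+=0$. Since $C_-(f)=C_+(-f)$, we state one-sided results for $C_+$ only.

A {\bf linearization} of $f$ is a pencil $L$ with $\Omega\subseteq\cE_L$, together with linear bijections $u_X:\ker f(X)\to\ker L(X)$ for $X\in\Omega$, such that $u_{X\oplus Y}=u_X\oplus u_Y$ and
\begin{equation}\label{eq:lin}
\ip{f'(X)[H]v}{w}=\ip{A(H)u_Xv}{u_Xw}\qquad(v,w\in\ker f(X)).
\end{equation}
It is {\bf minimal} if the components of the vectors $u_Xv$ span a dense subspace of $\cH$ and $\bigcap_{j\ge1}\ker A_j=0$.

\subsection{Results II: Bounded signature}\label{sub:resII}
The main result is the following.

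\begin{theorem}\label{thm:main}
Let $f$ be a symmetric nc function of size $\ell$ and class $C^2$ on an nc open set $\Omega$, with $\cV(f)$ regular. If $C_+=C_+(f)$ is finite, then (A)--(D) hold.
\begin{itemize}
\item[(A)] The function $f$ has a minimal linearization $L$, on a Hilbert space $\cH$. It is unique up to $L\mapsto J^TLJ$ with $J$ bounded and invertible, and $\mu_-(L(X))-\mu_-(f(X))$ is locally constant on each $\Omega_n$.

In particular, $\cZ(f)$ is the intersection of $\Omega$ with a real analytic subset of the open matrix convex set $\cE_L\supseteq\Omega$.

\item[(B)] There is a closed subspace $\cH_0\subseteq\cH$ of codimension at most $\ell$ such that the compression $M$ of $L$ to $\cH_0$ satisfies
$$C_\pm(f)=\sup_n\,\sup_{X\in\Omega_n}\frac{\mu_\mp(M(X))}{n}.$$

\item[(C)] The space $\cH$ is finite dimensional if and only if $C_-=C_-(f)$ is finite. In that case $\cZ_n(f)=\{X\in\Omega_n:\det L(X)=0\}$, and if $f(X)$ is invertible for some $X$, then $\dim\cH\le C_++C_-+2\ell$.

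\item[(D)] If the convex hull of some $\Omega_m$ is all of $\bS_m^g$, then $\cH$ is finite dimensional. If $f$ is everywhere defined, then $\dim \cH\le 2g(C_++\ell)$ and, on $\bS_n^g$,
\begin{equation}\label{eq:degree}
\deg\det L(X)\le(2C_++2\ell)\,n,\qquad \mu_-(L(X))=\mu_-(f(X))+\nu n,
\end{equation}
for an integer $\nu$ independent of $n$.
\end{itemize}
Conversely:
\begin{itemize}
\item[(E)] If $\cV(f)$ is regular and $L$ is any linearization of $f$, then
$$C_+(f)\le\sup_n\sup_{X\in\Omega_n}\frac{\mu_-(L(X))}{n}.$$
\end{itemize}
\end{theorem}

For a scalar polynomial $p$ and large $n$, the determinant $\det p(X)$ has degree $n\deg p$. So the inequality in \eqref{eq:degree} is the form that Theorem \ref{thm:DHM} takes when $f$ is neither polynomial nor irreducible. The equality in \eqref{eq:degree} shows that the sets $\{f\succ0\}$ are semialgebraic as well.

\subsection{Results III: Principal curvatures and graphs}\label{sub:resIII}
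Let $\Sigma_n(f)$ be the set of $X\in\cZ_n(f)$ at which the gradient of $\det f$ is nonzero. Equivalently, $\ker f(X)$ is spanned by a vector $v\neq0$ and the functional $H\mapsto\ip{f'(X)[H]v}{v}$ is nonzero. This functional is a normal to the $C^2$ hypersurface $\Sigma_n(f)\subseteq\bS_n^g$, and we use it to fix the signs of the principal curvatures. By \eqref{eq:accel}, at such a point $\II(H,w)$ depends only on $H$ and is a positive multiple of the Euclidean second fundamental form. The next theorem has no regularity hypothesis.

\begin{theorem}\label{thm:principal}
Let $f$ be a symmetric nc function of class $C^2$ and let $\kappa<\infty$. Suppose that, for every $n$, at most $\kappa n$ principal curvatures are negative at each point of $\Sigma_n(f)$.
\begin{itemize}
\item[(i)] Each $\Sigma_n(f)$ is a real analytic hypersurface.
\item[(ii)] Suppose that, for every $n$, at most $\kappa n$ principal curvatures are nonzero at each point. Then near each of its points $\Sigma_n(f)$ coincides with $\{\det L(X)=0\}$, for a pencil $L$ of size at most $\kappa$.
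\item[(iii)] Suppose that $f$ is everywhere defined and every $\cZ_n(f)$ is nowhere dense. Then near each of its points $\Sigma_n(f)$ coincides with $\{\det L(X)=0\}$, for a finite pencil $L$ with $\deg\det L(X)\le2\kappa n$.
\end{itemize}
\end{theorem}

For a pencil $L$ of size $d$ we have $\II(H,w)=2\ip{L(X)w}{w}$, so $\Sigma_n(L)$ has at most $dn$ nonzero principal curvatures. This is the mechanism behind the Mignon--Ressayre lower bound \cite{MR04} for the size of a determinantal representation. By (ii), in the non-commutative setting curvature also bounds the size from above.

Applied to graphs, Theorem \ref{thm:main} gives the following. The case $\kappa=0$ corresponds to the non-commutative Kraus theorem \cite{PT19,Pas26}.

\begin{cor}\label{cor:graph}
For a scalar symmetric nc function $\phi$ of class $C^2$ on $\Omega$ and $\kappa<\infty$, the following are equivalent.
\begin{itemize}
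\item[(i)] For all $n$, $X\in\Omega_n$ and $v\in\RR^n$, the form $H\mapsto\ip{\phi''(X)[H]v}{v}$ on $\bS_n^g$ has $\mu_-\le\kappa n$.
\item[(ii)] $\phi=\alpha+\beta^TM^{-1}\beta$, where $\alpha$ and $\beta$ are affine and $M$ is a pencil such that $M(X)$ is invertible with $\mu_-(M(X))\le\kappa n$ for all $X\in\Omega_n$.
\end{itemize}
In this case $\phi$ is real analytic. If moreover $\phi$ is everywhere defined, or the forms in (i) also have $\mu_+=O(n)$ uniformly, then $\phi$ is an nc rational function.
\end{cor}

\subsection{Reader's Guide}
Section \ref{sec:examples} illustrates the results and their hypotheses. Section \ref{sec:sums} collects what is needed about direct sums. Section \ref{sec:loewner} attaches a pencil of bilinear forms to any $f$. It then shows that the curvature of $\cV(f)$ along orbits of the orthogonal group is this pencil, so that bounded signature makes the negative index of the pencil finite. In Section \ref{sec:kernel} we complete such a pencil to a Fredholm pencil and prove that it has no zeros other than those of $f$. Theorems \ref{thm:main} and \ref{thm:principal} and Corollary \ref{cor:graph} are proved in Section \ref{sec:proofs}. Section \ref{sec:convex} proves Corollary \ref{cor:positive} and discusses convex sets. The proofs of these results use only calculus and elementary operator theory.

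\section{Examples}\label{sec:examples}

\begin{example}[The degree bound is attained]
Let $g=1$ and let $p$ be a polynomial of degree $d=2\kappa+2$ with negative leading coefficient and distinct real roots $t_1,\dots,t_d$. For $v,w\in\ker p(X)$, with parts $v_i,w_i\in\ker(X-t_i)$, we have
$$\ip{p'(X)[H]v}{w}=\sum_ip'(t_i)\ip{Hv_i}{w_i}.$$
A point with all $v_i\neq0$ is therefore smooth, and $\cV(p)$ is regular. The minimal linearization is $L=\operatorname{diag}\big(p'(t_i)(x-t_i)\big)$. The subspace $\cH_0$ constructed below is the orthogonal complement of $e=(1,\dots,1)^T$.

Since $e^TL(y)^{-1}e=1/p(y)$, the determinant of $M(y)$ is a nonzero constant. For large $y$ we have $\mu_-(L(y))=\kappa+1$ and $p(y)<0$, so $\mu_-(M(y))=\kappa$. Thus $C_+=\kappa$. The locus $\cZ_n(p)$ is a union of $2\kappa+2$ hypersurfaces of degree $n$, and equality holds in \eqref{eq:degree}.
\end{example}

\begin{example}[Analytic but not algebraic]
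Let $f=\log x_1-x_2$ on $\{X_1\succ0\}$. Every point with $v\ne0$ is smooth, so $\cV(f)$ is regular. As $\log$ is matrix concave, $C_+=0$. The curve $\cZ_1(f)$ is not algebraic, so $C_-=\infty$ by (C).
\end{example}

\begin{example}[The function itself need not be analytic]
Let $f=\gamma(x_2)x_1\gamma(x_2)$, where $\gamma>0$ is any $C^\infty$ function on $\RR$. Again every point with $v\neq0$ is smooth. The pencil $L=x_1$, with $u_Xv=\gamma(X_2)v$, is a linearization. So $C_\pm\le1$ by (E), applied to $\pm f$.
\end{example}

\begin{example}[Nonsingularity is needed]
Let $f=\psi^2$ for an arbitrary scalar $\psi$. At every point of $\cV_n(f)$ we have $\ip{f''(X)[H]v}{v}=2\|\psi'(X)[H]v\|^2$. Hence $c_-=0$ and $c_+\le n$, although $\cZ(f)=\cZ(\psi)$ is unrestricted.
\end{example}

\begin{example}[A defining function is needed]
Let $K\subseteq\RR^g$ be a convex body with support function $h$, and put
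$$D_n=\Big\{X\in\bS_n^g:\sum_j\theta_jX_j\preceq h(\theta)I\text{ for all unit vectors }\theta\Big\}.$$
This family is closed under direct sums and orthogonal conjugation. Wherever $\partial D_n$ is $C^2$, its normal has the form $(\theta_j\xi\xi^T)_j$. So at most $n+g-2$ principal curvatures are nonzero. Yet $D_1=K$ is arbitrary.
\end{example}

\section{Direct Sums}\label{sec:sums}

\subsection{Divided differences}
Let $Y\in\Omega_m$, $X\in\Omega_n$ and $H\in(\RR^{m\times n})^g$, and put
$\widehat H=\left[\begin{smallmatrix}0&H\\H^T&0\end{smallmatrix}\right]$.
Conjugation by $I\oplus(-I)$ fixes $Y\oplus X$ and changes the sign of $\widehat H$. Hence there is a matrix $\Delta(Y,X)[H]$, linear in $H$ and of class $C^1$ in $(Y,X)$, such that
$$f'(Y\oplus X)[\widehat H]=\begin{bmatrix}0&\Delta(Y,X)[H]\\ \Delta(Y,X)[H]^T&0\end{bmatrix}.$$
We write $\Delta_j(Y,X)[G]$ for its value at the tuple with $G$ in place $j$ and zeros elsewhere.

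\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item $\Delta(X,Y)[H^T]=\Delta(Y,X)[H]^T$. Also, for orthogonal $U$ and $V$,
$$\Delta(UYU^T,VXV^T)[UHV^T]=U\Delta(Y,X)[H]V^T.$$
\item $\Delta(\oplus_aY^a,\oplus_bX^b)[(H_{ab})]$ is the block matrix $(\Delta(Y^a,X^b)[H_{ab}])$.
\item $\Delta(X,X)[H]=f'(X)[H]$ if $H$ is symmetric.
\item $\Delta(Y,X)[YR-RX]=f(Y)R-Rf(X)$ for $R\in\RR^{m\times n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from orthogonal equivariance. In (2) we may assume by linearity that only one block $H_{ab}$ is nonzero. The perturbed tuple is then, up to a permutation, the direct sum of $Y^a\oplus X^b+t\widehat{H_{ab}}$ and of summands independent of $t$. For (3), the matrix $2^{-1/2}\left[\begin{smallmatrix}I&I\\I&-I\end{smallmatrix}\right]$ conjugates $X\oplus X+t\widehat H$ to $(X+tH)\oplus(X-tH)$. For (4), differentiate $f(e^{tS}Ze^{-tS})=e^{tS}f(Z)e^{-tS}$ at $t=0$, where
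\begin{equation}\label{eq:S}
Z=Y\oplus X,\qquad S=\begin{bmatrix}0&R\\-R^T&0\end{bmatrix},\qquad [S,Z]=\widehat{RX-YR}.
\end{equation}
\end{proof}

\subsection{Direct sums of smooth points}
A point $(X,v)$ is smooth exactly when no nonzero $w\in\ker f(X)$ is orthogonal to all the vectors $f'(X)[H]v$. Say that $(X,v)$ {\bf detects} $Y\in\Omega$ if no nonzero $w\in\ker f(Y)$ is orthogonal to all the vectors $\Delta(Y,X)[H]v$. Equivalently, the map $(H,w)\mapsto\Delta(Y,X)[H]v+f(Y)w$ is onto.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item If a smooth point $(X,v)$ detects $Y$, then $(Y\oplus X,y\oplus v)$ is smooth for every $y\in\ker f(Y)$.
\item The tuples detected by a smooth point $(X,v)$ form an nc open set $\Omega'$ that contains $X$ and $\Omega\setminus\cZ(f)$. The variety of $f|_{\Omega'}$ is regular.
\item Suppose that $\cV(f)$ is regular. Given $Y\in\Omega$ and $(X,v)\in\cV(f)$, there is a smooth point that detects $Y$ and has $(X,v)$ as a direct summand.
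\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w_1\oplus w_2\in\ker f(Y\oplus X)$ be orthogonal to all $f'(Y\oplus X)[K](y\oplus v)$. Directions $K$ supported in the corner of $X$ give $w_2=0$. The directions $K=\widehat H$ then give $w_1=0$.

(2) Surjectivity is an open condition. Lemma \ref{lem:delta} shows that $\Omega'$ is closed under conjugation and direct sums and contains $X$. It clearly contains $\Omega\setminus\cZ(f)$. Regularity follows from (1).

(3) Choose a smooth point of the form $(Y,0)\oplus(X,v)\oplus(X',v')$. By (2) it detects $Y\oplus X\oplus X'$, and so by Lemma \ref{lem:delta}(2) it detects $Y$.
\end{proof}

\section{The Loewner Pencil and Curvature}\label{sec:loewner}

\subsection{Construction of the pencil}
Let $\cF$ be the algebraic direct sum of copies of $\RR^n$, one for each $n$ and each $(X,v)\in\cV_n(f)$. Write $[X,v,\xi]$ for the vector $\xi$ in the copy indexed by $(X,v)$. Define bilinear forms on $\cF$ by
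\begin{align}
a_j([Y,w,\eta],[X,v,\xi])&=\ip{\Delta_j(Y,X)[\eta\xi^T]v}{w}\qquad(1\le j\le g),\label{eq:aj}\\
a_0(k,[X,v,\xi])&=-\sum_{j=1}^ga_j(k,[X,v,X_j\xi]).\label{eq:a0}
\end{align}
The forms $a_1,\dots,a_g$ are symmetric by Lemma \ref{lem:delta}(1). By Lemma \ref{lem:delta}(4) with $R=\eta\xi^T$,
$$\sum_j\ip{\Delta_j(Y,X)[Y_j\eta\xi^T-\eta\xi^TX_j]v}{w}=\ip{(f(Y)R-Rf(X))v}{w}=0,$$
which says that $a_0$ is symmetric too. Let
$$\cN=\{k\in\cF:a_j(k,\cdot)=0\text{ for }1\le j\le g\},\qquad\cK=\cF/\cN.$$
By \eqref{eq:a0}, all of $a_0,\dots,a_g$ descend to $\cK$. In $\cK$ the symbol $[X,v,\xi]$ is linear in $v$, and Lemma \ref{lem:delta}(2) gives
\begin{equation}\label{eq:add}
[X\oplus X',v\oplus v',\xi\oplus\xi']=[X,v,\xi]+[X',v',\xi'].
\end{equation}
Define $\pi:\cF\to\RR^\ell$ by $\pi[X,v,\xi]=\xi^Tv$, and let $\cK_0$ be the image of $\ker\pi$ in $\cK$. Its codimension is at most $\ell$.

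The {\bf Loewner pencil} of $f$ is $L=a_0+\sum_j a_jx_j$. Its values are the bilinear forms
\begin{align*}
A(H)(k\otimes\xi,k'\otimes\eta)&=\sum_{j=1}^ga_j(k,k')\ip{H_j\xi}{\eta}\qquad(H\in(\RR^{m\times n})^g),\\
L(Y)&=a_0\otimes I+A(Y)\qquad(Y\in\bS_m^g).
\end{align*}
For $(X,v)\in\cV_n(f)$ put
$$u(X,v)=\sum_{i=1}^n[X,v,e_i]\otimes e_i\in\cK\otimes\RR^n .$$
The map $u$ is linear in $v$ and respects direct sums. Equations \eqref{eq:aj} and \eqref{eq:a0} now read
\begin{align}
A(H)\big(u(X,v),u(Y,w)\big)&=\ip{\Delta(Y,X)[H]v}{w},\label{eq:pair}\\
L(X)\big(u(X,v),\,\cdot\,\big)&=0.\label{eq:null}
\end{align}

\begin{lemma}\label{lem:represent}
Let $W$ be a finite dimensional subspace of $\cK\otimes\RR^m$. There are a point $(X,v)\in\cV_n(f)$ and a subspace $\cR\subseteq\RR^{m\times n}$ such that $R\mapsto Ru(X,v)$ maps $\cR$ bijectively onto $W$. If $W\subseteq\cK_0\otimes\RR^m$, we can arrange that $Rv=0$ for all $R\in\cR$. These properties persist if a direct summand is added to $(X,v)$ and each $R$ is padded with zero columns.
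\end{lemma}

\begin{proof}
Lift a basis of $W$ to $\cF\otimes\RR^m$, or to $\ker\pi\otimes\RR^m$ in the second case. Let $(X,v)$ be the direct sum of the finitely many points that occur. By \eqref{eq:add}, each basis vector equals $\sum_i[X,v,\xi_i]\otimes e_i=Ru(X,v)$, where $R$ has rows $\xi_i^T$. Moreover $Rv$ is the image of the lift under $\pi\otimes I$. Let $\cR$ be the span of these matrices $R$.
\end{proof}

\subsection{Curvature along orbits}
The following identity is the key to the paper.

\begin{lemma}\label{lem:orbit}
Let $(X,v)\in\cV_n(f)$, $Y\in\Omega_m$ and $R\in\RR^{m\times n}$, and put $u=u(X,v)$. The pair $\tau(R)=(\widehat{RX-YR},\,Rv\oplus0)$ is tangent at $(Y\oplus X,0\oplus v)$, and
\begin{equation}\label{eq:orbit}
\II(\tau(R))=\ip{f'(X)[2R^TYR-R^TRX-XR^TR]v}{v}=2L(Y)(Ru,Ru).
\end{equation}
\end{lemma}

\begin{proof}
With $Z$ and $S$ as in \eqref{eq:S}, the curve $(e^{tS}Ze^{-tS},e^{tS}(0\oplus v))$ lies in $\cV(f)$ and has velocity $\tau(R)$ at $t=0$. The lower right block of the acceleration $[S,[S,Z]]$ is $2R^TYR-R^TRX-XR^TR$. So \eqref{eq:accel} gives the first equality. By \eqref{eq:pair} and the symmetry of the $a_j$, the middle term equals
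$$2A(Y)(Ru,Ru)-2A(X)(u,R^TRu).$$
By \eqref{eq:null}, $A(X)(u,R^TRu)=-(a_0\otimes I)(Ru,Ru)$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\cV(f)$ is regular and $Y\in\Omega_m$, then the restriction of $L(Y)$ to $\cK_0\otimes\RR^m$ has $\mu_\mp\le mC_\pm(f)$. Consequently
\begin{equation}\label{eq:indexbound}
\mu_\mp(L(Y))\le(C_\pm(f)+\ell)\,m .
\end{equation}
\end{proposition}

\begin{proof}
Let $L(Y)$ be negative definite on a finite dimensional subspace $W$ of $\cK_0\otimes\RR^m$. Choose $(X,v)\in\cV_n(f)$ and $\cR$ as in Lemma \ref{lem:represent}. By Lemma \ref{lem:smooth} we may assume that $(X,v)$ is smooth and detects $Y$. Then $(Y^{(s)}\oplus X,0\oplus v)$ is smooth for every $s$.

Let $R$ be a block column with entries $R_1,\dots,R_s\in\cR$. Since $Rv=0$, the pair $\tau(R)$ has the form $(H,0)$, where $H$ lies in the clamped tangent plane and depends linearly on $R$. By \eqref{eq:orbit},
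$$\II(H,0)=2\sum_{i=1}^sL(Y)(R_iu,R_iu),$$
which is negative unless $R=0$. Hence
$$s\dim W\le c_+(Y^{(s)}\oplus X,0\oplus v)\le(sm+n)\,C_+(f).$$
Divide by $s$ and let $s\to\infty$. The other sign is treated in the same way. Finally, $\cK_0\otimes\RR^m$ has codimension at most $\ell m$.
\end{proof}

\section{The Kernel Lemma}\label{sec:kernel}
Throughout this section we assume that $\cV(f)$ is regular and that its Loewner pencil satisfies
\begin{equation}\label{eq:F}
\mu_-(L(Y))<\infty\quad\text{for every }Y\in\Omega .
\end{equation}

We recall some facts about a symmetric form $c$ with $r=\mu_-(c)<\infty$. Choose $k_1,\dots,k_r$ with $c(k_i,k_{i'})=-\delta_{ii'}$. The form $c$ is nonnegative on the $c$-orthogonal complement of these vectors, which contains $k+\sum_ic(k,k_i)k_i$. Therefore
\begin{equation}\label{eq:squares}
c(k,k)+\sum_{i=1}^rc(k,k_i)^2\ge0\quad\text{for all }k .
\end{equation}
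It follows that $\mu_-$ is subadditive. It is also lower semicontinuous under pointwise convergence of forms, and for a bounded form on a Hilbert space it can be computed on a dense subspace.

\subsection{The completion}

\begin{proposition}\label{prop:complete}
The space $\cK$ is dense in a Hilbert space $\cH$ on which $a_0,\dots,a_g$ are represented by bounded self-adjoint operators $A_0,\dots,A_g$. Moreover:
\begin{enumerate}
\item $\Omega\subseteq\cE_L$;
\item $\bigcap_{j\ge1}\ker A_j=0$;
\item the maps $u:\cV_n(f)\to\cH\otimes\RR^n$ are continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $Y\in\Omega_m$. Let $y\in\RR^g$ have coordinates $y_j=\frac1m\operatorname{trace}Y_j$, and put $b=L(y)$. Then
$$b(k,k)=\frac1m\sum_iL(Y)(k\otimes e_i,k\otimes e_i),$$
so $\mu_-(b)<\infty$. Since $\Omega_m$ is open, we may replace $Y_j$ by $Y_j\pm\varepsilon I$ for a small $\varepsilon>0$. Thus each of the $2g$ forms $b\pm\varepsilon a_j$ has finite negative index. By \eqref{eq:squares} there is a finite sum of squares $q(k)=\sum_i\lambda_i(k)^2$, where each $\lambda_i$ has the form $(b\pm\varepsilon a_j)(\cdot,k')$ with $k'\in\cK$, such that
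$$b(k,k)+q(k)\ge\varepsilon|a_j(k,k)|\qquad(k\in\cK,\ 1\le j\le g).$$
Define
\begin{equation}\label{eq:norm}
\|k\|^2=b(k,k)+2q(k).
\end{equation}
This quadratic form dominates $q$ and each $\varepsilon|a_j|$. By polarization, $|a_j(k,k')|\le\varepsilon^{-1}\|k\|\|k'\|$ for $j\ge1$. In particular $\|k\|=0$ only if $k=0$ in $\cK$. Let $\cH$ be the completion. The forms $a_1,\dots,a_g$, $q$ and $b$ are bounded, and hence so is $a_0$. By \eqref{eq:norm}, the operator $L(y)$ differs from the identity by an operator of finite rank.

(1) Let $X\in\Omega_n$. For small $t>0$ the tuple $X+t(X-yI)$ lies in $\Omega_n$. So
$$(1+t)L(X)-t\,L(y)\otimes I=L(X+t(X-yI))$$
has finite negative index. Thus $L(X)\succeq\frac t{1+t}I-F$ with $F$ of finite rank.

(2) Suppose that $A_jh=0$ for all $j\ge1$. The relation \eqref{eq:a0} extends by continuity to $k=h$ and gives $A_0h=0$. Then $b(h,h)=0$ and all $\lambda_i(h)=0$. So $h=0$ by \eqref{eq:norm}.

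(3) By \eqref{eq:aj}, \eqref{eq:a0} and \eqref{eq:norm}, the quantity $\|[X,v,\xi]-[X',v',\xi]\|^2$ is a continuous function of $(X,v,X',v')$. It vanishes when the two points coincide.
\end{proof}

From now on $L$ denotes the resulting pencil on $\cH$. By Proposition \ref{prop:complete}(2), the vectors $A_jk$ with $j\ge1$ and $k\in\cK$ span a dense subspace of $\cH$. Let $\cH_0$ be the closure of $\cK_0$, and let $M$ be the compression of $L$ to $\cH_0$. The natural map $\cF\to\cH/\cH_0$ has dense range and vanishes on $\ker\pi$. So it equals $\sigma\pi$ for a linear surjection $\sigma:\RR^\ell\to\cH/\cH_0$. Thus $\cH_0$ has codimension at most $\ell$, and
\begin{equation}\label{eq:sigma}
\text{the class of }u(X,v)\text{ modulo }\cH_0\otimes\RR^n\text{ is }(\sigma\otimes I)v .
\end{equation}

\subsection{The kernels of $f$ and $L$}

\begin{lemma}[Kernel Lemma]\label{lem:kernel}
For each $Y\in\Omega_m$, the map $w\mapsto u(Y,w)$ is a bijection from $\ker f(Y)$ onto $\ker L(Y)$. Hence $L$ is a minimal linearization of $f$.
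\end{lemma}

\begin{proof}
The map takes values in $\ker L(Y)$ by \eqref{eq:null}. It is injective by \eqref{eq:pair}, since some point detects $Y$.

To prove surjectivity, let $\cD\subseteq\cH\otimes\RR^m$ be the set of all vectors $A(H)u(X,v)$, where $n\ge1$, $(X,v)\in\cV_n(f)$ and $H\in(\RR^{m\times n})^g$. Direct sums show that $\cD$ is a linear subspace. It contains every $A_j[X,v,\xi]\otimes\eta$, so it is dense. Fix $\zeta\in\ker L(Y)$. We claim that if $d\in\cD$ is orthogonal to $u(Y,w)$ for all $w\in\ker f(Y)$, then $d\perp\zeta$.

Write $d=A(H)u(X,v)$. After adding a summand and padding $H$ with zeros, we may assume that $(Y\oplus X,0\oplus v)$ is smooth (Lemma \ref{lem:smooth}). By \eqref{eq:pair}, $\Delta(Y,X)[H]v$ is orthogonal to $\ker f(Y)$, so it equals $-f(Y)w'$ for some $w'$. Then $(\widehat H,w'\oplus0)$ is tangent at $(Y\oplus X,0\oplus v)$. Let $(Z(t),z(t))$ be a curve in $\cV(f)$ with this initial point and velocity, and put $u(t)=u(Z(t),z(t))$. Since $L(Z(t))u(t)=0$ and $L(Z(0))(\zeta\oplus0)=0$,
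$$\ip{A(Z(t)-Z(0))u(t)}{\zeta\oplus0}=0 .$$
Divide by $t$ and let $t\to0$. As $u(t)\to0\oplus u(X,v)$, we obtain $\ip d\zeta=0$, which proves the claim.

The space $\ker f(Y)$ is finite dimensional. So by the claim there is $w\in\ker f(Y)$ such that $\ip\cdot\zeta$ and $\ip\cdot{u(Y,w)}$ agree on $\cD$. By density, $\zeta=u(Y,w)$.

The last assertion now follows from \eqref{eq:pair}, Lemma \ref{lem:delta}(3) and Proposition \ref{prop:complete}.
\end{proof}

\subsection{Curvature in all directions}

\begin{lemma}\label{lem:upper}
Let $(X,v)\in\cV_n(f)$ be smooth and put $u=u(X,v)$. There is a linear map $(H,w)\mapsto\dot u$ from tangent pairs to $\cH\otimes\RR^n$ such that
\begin{equation}\label{eq:udot}
L(X)\dot u=-A(H)u,\qquad\II(H,w)=2\ip{L(X)\dot u}{\dot u},
\end{equation}
and $\dot u\in\cH_0\otimes\RR^n$ whenever $w=0$. In particular $c_\pm(X,v)\le\mu_\mp(M(X))$.
\end{lemma}

\begin{proof}
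Take a $C^2$ curve $(X(t),v(t))$ in $\cV_n(f)$ through $(X,v)$ with velocity $(H,w)$, and put $u(t)=u(X(t),v(t))$. Then
$$L(X)(u(t)-u)=-A(X(t)-X)u(t).$$
The operator $L(X)$ is Fredholm and $u(t)$ is continuous. So the part of $u(t)$ orthogonal to $\ker L(X)$ is differentiable at $0$.

Choose finitely many functionals $\ip\cdot{A_jk\otimes\xi}$, with $j\ge1$ and $k\in\cK$, that separate the points of the finite dimensional space $\ker L(X)$. By \eqref{eq:aj}, their values at $u(t)$ are $C^1$ functions of $(X(t),v(t))$. So the part of $u(t)$ in $\ker L(X)$ is differentiable as well. The derivative $\dot u$ satisfies $L(X)\dot u=-A(H)u$. It is determined by this equation and by the values of the chosen functionals, and is therefore linear in $(H,w)$.

Now differentiate the identity $\ip{f'(X(t))[H]v(t)}{v(t)}=\ip{A(H)u(t)}{u(t)}$ at $t=0$. This gives
$$-\II(H,w)=2\ip{A(H)u}{\dot u}=-2\ip{L(X)\dot u}{\dot u}.$$
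Finally, by \eqref{eq:sigma} the class of $\dot u$ modulo $\cH_0\otimes\RR^n$ is $(\sigma\otimes I)w$.
\end{proof}

\subsection{The inertia of $f$ and $L$}

\begin{lemma}\label{lem:inertia}
The function $\mu_-(L(Y))-\mu_-(f(Y))$ is locally constant on $\Omega_m$.
\end{lemma}

\begin{proof}
Fix $Y_0\in\Omega_m$ and a smooth point $(X,v)$ that detects $Y_0$. It also detects every $Y$ near $Y_0$. Put
$$\gamma_Y(H)=\Delta(Y,X)[H]v,\qquad\theta(H)=A(H)u(X,v).$$
For $Y$ near $Y_0$, let $P_Y$ and $Q_Y$ be the spectral projections of $f(Y)$ and $L(Y)$ for the eigenvalues that tend to $0$ as $Y\to Y_0$. They are continuous in $Y$, and both have rank $\dim\ker f(Y_0)$.

Choose a space $\cG$ of tuples $H$ that $P_{Y_0}\gamma_{Y_0}$ maps bijectively onto $\ker f(Y_0)$. By \eqref{eq:pair} and the Kernel Lemma, $Q_{Y_0}\theta$ maps $\cG$ bijectively onto $\ker L(Y_0)$. So for $Y$ near $Y_0$, the maps $P_Y\gamma_Y$ and $Q_Y\theta$ are bijections from $\cG$ onto the ranges of $P_Y$ and $Q_Y$, with uniformly bounded inverses. For the same reason, the conditions $\gamma_Y(H)\perp\ker f(Y)$ and $\theta(H)\perp\ker L(Y)$ define the same subspace $\cG_Y$ of $\cG$.

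Let $^+$ denote the Moore--Penrose inverse. For $H\in\cG_Y$, the pair $(\widehat H,-f(Y)^+\gamma_Y(H)\oplus0)$ is tangent at the smooth point $(Y\oplus X,0\oplus v)$. So \eqref{eq:udot} gives
$$\ip{f(Y)^+\gamma_Y(H)}{\gamma_Y(H)}-\ip{L(Y)^+\theta(H)}{\theta(H)}
=\tfrac12\ip{f''(Y\oplus X)[\widehat H](0\oplus v)}{0\oplus v}.$$
The right side is bounded as $Y\to Y_0$, and so are the operators $f(Y)^+(I-P_Y)$ and $L(Y)^+(I-Q_Y)$. Hence the two forms
$$\ip{f(Y)^+P_Y\gamma_Y(H)}{P_Y\gamma_Y(H)}\quad\text{and}\quad\ip{L(Y)^+Q_Y\theta(H)}{Q_Y\theta(H)}$$
on $\cG_Y$ differ by a uniformly bounded form. The first is nondegenerate, and all its eigenvalues tend to infinity in modulus as $Y\to Y_0$. So the two forms have the same negative index for $Y$ near $Y_0$. These indices are the numbers of small negative eigenvalues of $f(Y)$ and $L(Y)$, namely $\mu_-(f(Y))-\mu_-(f(Y_0))$ and $\mu_-(L(Y))-\mu_-(L(Y_0))$.
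\end{proof}

\section{Proof of Theorem \ref{thm:main} and related results}\label{sec:proofs}

\subsection{Proof of (A), (B) and (E)}
Suppose that $C_+(f)<\infty$. By \eqref{eq:indexbound}, condition \eqref{eq:F} holds. Lemmas \ref{lem:kernel} and \ref{lem:inertia} give (A), except for uniqueness. Proposition \ref{prop:lower} and Lemma \ref{lem:upper} give the two inequalities that make up (B).

For uniqueness and for (E), let $(\tilde L,\tilde u)$ be any linearization of $f$, on a space $\tilde\cH$. Define $J:\cF\to\tilde\cH$ by $J[X,v,\xi]=\xi^T\tilde u_Xv$. Then
\begin{equation}\label{eq:pull}
a_j(k,k')=\ip{\tilde A_jJk}{Jk'}\qquad(0\le j\le g).
\end{equation}
For $j\ge1$ this is \eqref{eq:lin} at $Y\oplus X$, in a direction $\widehat H$, for the vectors $0\oplus v$ and $w\oplus0$. For $j=0$ it follows from \eqref{eq:a0} and $\tilde L(X)\tilde u_Xv=0$.

By \eqref{eq:pull}, $\mu_-(L(X))\le\mu_-(\tilde L(X))<\infty$ on $\Omega$. So \eqref{eq:F} holds without any assumption on $C_+(f)$, and Lemma \ref{lem:upper} gives $c_+(X,v)\le\mu_-(\tilde L(X))$ at smooth points. This proves (E).

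Now let $\tilde L$ be minimal. Then $J$ has dense range, and the vectors $\tilde A_jJk'$ with $j\geq1$ span a dense subspace. The point $y$ in the proof of Proposition \ref{prop:complete} is a compression of $Y^{(m)}$, so $\tilde L(y)$ is essentially positive. We can therefore find finitely many $d_i$ in this dense subspace and $\delta>0$ such that
$$\delta\|Jk\|^2\le\ip{\tilde L(y)Jk}{Jk}+\sum_i\ip{Jk}{d_i}^2\qquad(k\in\cF).$$
By \eqref{eq:pull}, the right side is at most a constant times $\|k\|^2$. Conversely, \eqref{eq:norm} and \eqref{eq:pull} bound $\|k\|^2$ by a constant times $\|Jk\|^2$. So $J$ induces a bounded invertible operator from $\cH$ to $\tilde\cH$, and $L=J^T\tilde LJ$. \qed

\subsection{Proof of (C) and (D)}
If $\dim\cH<\infty$, then $C_-<\infty$ by (B). If $C_-<\infty$ and $Y\in\Omega_m$, then $L(Y)$ has finite rank by \eqref{eq:indexbound}. It is also Fredholm, so $\dim\cH<\infty$. If $f(Y)$ is invertible, then so is $L(Y)$, and
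$$m\dim\cH=\mu_+(L(Y))+\mu_-(L(Y))\le(C_++C_-+2\ell)\,m.$$
This proves (C).

For (D) we use the following consequence of lower semicontinuity, applied to $t^{-1}L(\pm tY)$ as $t\to\infty$:
\begin{equation}\label{eq:rank}
\text{if }\mu_-(L(Y))\le N\text{ on all of }\bS_m^g,\text{ then }\operatorname{rank}A(Y)\le2N\text{ on }\bS_m^g .
\end{equation}
In that case each $A_j$ with $j\ge1$ has rank at most $2N/m$. These operators have no common kernel, so $\dim\cH\le2gN/m$. Moreover, $\det(A_0\otimes I+tA(Y))$ has degree at most $\operatorname{rank}A(Y)$ in $t$. So $\det L(Y)$ has degree at most $2N$ on $\bS_m^g$.

Suppose that the convex hull of $\Omega_m$ is $\bS_m^g$. Each $Y\in\bS_m^g$ is then a convex combination of at most $1+\dim\bS_m^g$ points of $\Omega_m$. By \eqref{eq:indexbound} and subadditivity, \eqref{eq:rank} applies with some $N$. If $f$ is everywhere defined, it applies for every $m$ with $N=(C_++\ell)m$. In this case $\mu_-(L(X))-\mu_-(f(X))$ is constant on each level by (A), and it is additive on direct sums. So it equals $\nu n$ on level $n$, where $\nu$ is its value on level one. \qed

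\subsection{Proof of Theorem \ref{thm:principal}}
Write $\Sigma=\bigcup_n\Sigma_n(f)$. Fix $X_0\in\Sigma$ and a unit vector $v_0\in\ker f(X_0)$. The point $(X_0,v_0)$ is smooth. Let $\Omega'$ be the nc open set of tuples that it detects. Since $\Sigma$ is not closed under direct sums, we need an approximation lemma.

\begin{lemma}\label{lem:approx}
Let $Y\in\Omega'$ and $k=\dim\ker f(Y)$.
\begin{enumerate}
\item $Y\oplus X_0^{(k)}$ is a limit of points of $\Omega\setminus\cZ(f)$.
\item For $y\in\ker f(Y)$, the point $(Y\oplus X_0^{(k+1)},\,y\oplus0\oplus\dots\oplus0\oplus v_0)$ is a limit of points $(Z,z)\in\cV(f)$ with $Z\in\Sigma\cap\Omega'$ and $z\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_0=Y\oplus X_0^{(r)}$. Identify $\ker f(Z_0)$ isometrically with $\RR^k\oplus\RR^r$, using $v_0$ in each copy of $X_0$. Let $Q(H)$ be the compression of $f'(Z_0)[H]$ to this kernel. Every matrix
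$$\begin{bmatrix}0&B\\B^T&D\end{bmatrix},\qquad B\in\RR^{k\times r},\quad D=D^T\in\RR^{r\times r},$$
occurs as some $Q(H)$. Indeed, by Lemma \ref{lem:delta} the entries of $B$ can be prescribed because $(X_0,v_0)$ detects $Y$, and those of $D$ because $\ip{f'(X_0)[\,\cdot\,]v_0}{v_0}\ne0$. Along a $C^1$ curve $Z(t)$ from $Z_0$ with velocity $H$, the Schur complement of $f(Z(t))$ onto $\ker f(Z_0)$ is $tQ(H)+o(t)$. Hence
$$\dim\ker f(Z(t))\le\dim\ker Q(H)\quad\text{for small }t\ne0.$$

For (1), take $r=k$, $B=I$ and $D=0$. For (2), take
$$r=k+1,\qquad B=\begin{bmatrix}I_k&0\end{bmatrix},\qquad D=-\begin{bmatrix}0&y\\y^T&0\end{bmatrix}.$$
Then $\ker Q(H)$ is spanned by $z_0=y\oplus e_{k+1}$, which is the vector in the statement. Since $Q(H)z_0=0$, some pair $(H,w)$ is tangent at $(Z_0,z_0)$, and this point is smooth by Lemma \ref{lem:smooth}. Take a curve $(Z(t),z(t))$ in $\cV(f)$ with this velocity. For small $t\ne0$ it consists of smooth points over $\Omega'$ with $z(t)\neq0$ and $\dim\ker f(Z(t))=1$. Thus $Z(t)\in\Sigma$.
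\end{proof}

Let $L$ be the Loewner pencil of $f|_{\Omega'}$, whose variety is regular by Lemma \ref{lem:smooth}. Let $Y\in\Omega_m\setminus\cZ(f)$. Let $W_-$ and $W_+$ be finite dimensional subspaces on which $L(Y)$ is negative and positive definite, respectively. Lemma \ref{lem:represent}, applied to $W_-+W_+$, represents them by one point $(X,v)$ over $\Omega'$ and two spaces of matrices $\cR_\pm$.

By Lemma \ref{lem:approx}(2), after adding a summand we can approximate $(X,v)$ by points $(Z,z)$ with $Z\in\Sigma_n(f)\cap\Omega'$ and $z\ne0$. The middle term of \eqref{eq:orbit} is continuous in $(X,v)$. So for a good enough approximation, the form $R\mapsto L(Y)(Ru(Z,z),Ru(Z,z))$ is still negative definite on $\cR_-$ and positive definite on $\cR_+$.

As $f(Y)$ is invertible, $Y^{(s)}\oplus Z$ lies in $\Sigma_{sm+n}(f)$, with kernel vector $0\oplus z$. Apply Lemma \ref{lem:orbit} there to block columns with entries in $\cR_\pm$. It shows that at least $s\dim W_-$ principal curvatures are negative and at least $s\dim W_+$ are positive. Letting $s\to\infty$, we get
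\begin{equation}\label{eq:kappa}
\mu_-(L(Y))\le\kappa m\qquad(Y\in\Omega_m\setminus\cZ(f)).
\end{equation}
Under the hypothesis of (ii) we get $\mu_-(L(Y))+\mu_+(L(Y))\le\kappa m$ for the same $Y$.

Now let $Y\in\Omega'$ be arbitrary. By Lemma \ref{lem:approx}(1), \eqref{eq:kappa} and lower semicontinuity, $L(Y\oplus X_0^{(k)})$ has finite negative index, and hence so does $L(Y)$. Thus \eqref{eq:F} holds on $\Omega'$, and $L$ is a minimal linearization of $f|_{\Omega'}$ by the Kernel Lemma.

In particular $0$ is a simple isolated eigenvalue of $L(X_0)$. It continues to a real analytic eigenvalue $\lambda(X)$ of $L(X)$ for $X$ near $X_0$. By \eqref{eq:lin}, the differential of $\lambda$ at $X_0$ is a positive multiple of $\ip{f'(X_0)[\,\cdot\,]v_0}{v_0}$, which is nonzero. Near $X_0$ we have $\Sigma=\cZ(f)=\{\lambda=0\}$. This proves (i).

For (ii), there are points $Y\notin\cZ(f)$ near $X_0$. At such a point $L(Y)$ is invertible, so $\dim\cH\le\kappa$. For (iii), lower semicontinuity extends \eqref{eq:kappa} to all of $\bS_m^g$, and \eqref{eq:rank} applies with $N=\kappa m$. \qed

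\subsection{Proof of Corollary \ref{cor:graph}}
Assume (ii), and let $\beta_1$ and $M_1$ be the linear parts of $\beta$ and $M$. Then
$$\phi''(X)[H]=2\Gamma^TM(X)^{-1}\Gamma,\qquad\Gamma=\beta_1(H)-M_1(H)M(X)^{-1}\beta(X),$$
and (i) follows.

Assume (i), and let $f(x,y)=y-\phi(x)$, where the new variable $y$ is unrestricted. Every point of $\cV(f)$ with $v\ne0$ is smooth, so $\cV(f)$ is regular. Also $\ip{f''[(H,K)]v}{v}=-\ip{\phi''[H]v}{v}$, so $C_+(f)\le\kappa$.

By \eqref{eq:aj}, the coefficient of $y$ in the Loewner pencil is the form $\pi(k)\pi(k')$. So $\pi$ is a nonzero bounded functional on $\cH$ with kernel $\cH_0$. Use it as the first coordinate in $\cH\cong\RR\oplus\cH_0$. Then
$$L(x,y)=\begin{bmatrix}y-\alpha(x)&\beta(x)^T\\\beta(x)&M(x)\end{bmatrix}.$$
By the Kernel Lemma, $\ker L(X,\phi(X))=\{v\oplus Gv:v\in\RR^n\}$ for a linear map $G$ depending on $X$. That is,
$$\beta(X)=-M(X)G,\qquad\phi(X)=\alpha(X)-\beta(X)^TG .$$
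If $M(X)\zeta=0$, then $\beta(X)^T\zeta=0$. So $0\oplus\zeta\in\ker L(X,\phi(X))$, which forces $\zeta=0$. Being essentially positive and injective, $M(X)$ is invertible. Hence $\phi=\alpha+\beta^TM^{-1}\beta$, and $\mu_-(M(X))\le\kappa n$ by (B). In the two cases named at the end of the corollary, $\cH$ is finite dimensional by (D) and (C), respectively. \qed

\section{Positive Curvature and Convex Sets}\label{sec:convex}

\begin{proof}[Proof of Corollary \ref{cor:positive}]
Here $C_+=0$, so $M(X)\succeq0$ on $\Omega$ by (B). Suppose that $M(X)\zeta=0$ for some $X\in\Omega$ and $\zeta\ne0$. The function $t\mapsto\ip{M(X+tH)\zeta}{\zeta}$ is linear and is nonnegative near $0$, so it vanishes. Hence $M(X+tH)\zeta=0$ for all $H$ and small $t$. It follows that every coefficient of $M$ annihilates the components of $\zeta$. So there is a nonzero $k\in\cH_0$ with
\begin{equation}\label{eq:k}
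A_jk\perp\cH_0\qquad(0\le j\le g).
\end{equation}

If $\cH_0=\cH$, then $M=L$ has a kernel at each point of $\cZ(f)$, and \eqref{eq:k} contradicts minimality. So $\cH_0$ has codimension one. By \eqref{eq:sigma} there is a vector $e\perp\cH_0$ such that $(e^T\otimes I)u(X,v)=v$ on $\cV(f)$.

We show that \eqref{eq:k} is impossible in this case too. It would give $A_jk=c_je$ for scalars $c_j$. Then $L(X)(k\otimes\xi)=e\otimes\Lambda(X)\xi$, where $\Lambda=c_0+\sum c_jx_j$. Take $(X,v)\in\cV(f)$ with $v\ne0$. Pairing with $u(X,v)$ gives $\Lambda(X)v=0$, so $k\otimes v\in\ker L(X)$. By the Kernel Lemma, $k\otimes v=u(X,v')$ for some $v'$. But then $v'=(e^T\otimes I)(k\otimes v)=0$, a contradiction.

Thus $M(X)$ is nonnegative, injective and essentially positive for $X\in\Omega$. So $M\succ0$ on $\Omega$, and hence on its matrix convex hull. Using $\ip\cdot e$ as the first coordinate, write
$$L=\begin{bmatrix}\alpha&\beta^T\\\beta&M\end{bmatrix},\qquad r=\alpha-\beta^TM^{-1}\beta .$$
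The Schur complement $r$ is analytic and matrix concave where $M\succ0$. Both $\ker r(X)$ and $\ker f(X)$ are the image of $\ker L(X)$ under $e^T\otimes I$, so they are equal.

If $f$ is everywhere defined, then $M(X)\succ0$ for all $X$. So $M$ is constant and $r$ is a polynomial of degree at most two. By \eqref{eq:degree},
$$\mu_-(r(X))=\mu_-(L(X))=\mu_-(f(X))+\nu n.$$
At a point of $\cZ_n(f)$, both $\mu_-(r(X))$ and $\mu_-(f(X))$ are less than $n$. Hence $\nu=0$.
\end{proof}

For an everywhere defined $f$ with $f(0)$ invertible, let $\cD_f$ be the set whose $n$th level is the component of $0$ in $\bS_n^g\setminus\cZ_n(f)$. Helton and McCullough \cite[Theorem 1.4]{HM12} proved that if $f$ is a symmetric matrix polynomial and $\cD_f$ is bounded and convex, then
$$\cD_f=\Big\{X:I+\sum_jB_j\otimes X_j\succ0\Big\}$$
for some symmetric matrices $B_j$ of finite size. If $f$ is only $C^2$, with $\cV(f)$ regular and $C_+(f)<\infty$, then $\cD_f=\cD_L$ for a finite pencil $L$ by Theorem \ref{thm:main}(D). So their conclusion holds for these $f$ as well.

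Our results assume the curvature bound over a whole nc open set, and so on both sides of the locus. Convexity of $\{f\succ0\}$ controls the curvature only at the boundary of that set. The last example shows that this is not enough.

\begin{example}
For $y\ge0$ let $h(y)=\int_0^1e^{-1/t}(t+y)^{-1}\,dt$. This function is $C^\infty$ on $[0,\infty)$, and
$$|h^{(k)}(0)|/k!=\int_1^\infty e^{-s}s^{k-1}\,ds,$$
so its Taylor series at $0$ diverges. Extend $h$ to a positive $C^\infty$ function on $\RR$, and put $f=x_2-x_1h(x_2)x_1$.

If $f(X)\succ0$, then $X_2\succ0$. On that region $f$ is matrix concave, because each function $x_1(t+x_2)^{-1}x_1$ is matrix convex there. So $\{f\succ0\}$ is convex at every level. At level one, its boundary near the origin is the smooth curve $x_1^2=x_2/h(x_2)$, which is not real analytic at the origin.
\end{example}

\end{document}
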